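# Dihedral equiangular tight frames and skew Hadamard matrices: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Av, Chen, Goldberger and Okoudjou characterized the regular dihedral equiangular tight frames of $2n$ vectors in $\mathbb C^n$ in terms of skew Hadamard matrices with (nega)circulant blocks. We give a short, self-contained proof. One direction is a cancellation in a $2\times2$ block matrix. The other is the argument for the irrationality of $\sqrt2$, applied to integer matrices. In a separate section we show that the regularity hypothesis always holds, which settles the case they left open.

## 1. Statements and previous work

Put $m=2n-1$ and $\langle x,y\rangle=x^*y$. Indices start at $0$.

An $n\times 2n$ matrix $\Phi$ with unit columns is an *equiangular tight frame* (ETF) if $\Phi\Phi^*=2I$ and the off-diagonal entries of its Gram matrix $\Phi^*\Phi$ have equal modulus. Two configurations are *switching equivalent* if they differ by a unitary map, a reordering of the vectors, and unimodular factors on the vectors.

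**Dihedral configurations.** A projective unitary representation of the dihedral group $D_n$ on $\mathbb C^n$ is given by unitaries $M,T$ such that $M^n$ and $T^2$ are scalar and $TMT^{-1}=\gamma M^{-1}$ for a scalar $\gamma$. Rescale $T$, and replace $M$ by $\gamma^{-1/2}M$. Then
$$T^2=I,\qquad TMT=M^{-1},\qquad M^n=\varepsilon I. \tag{1}$$
Conjugating the last relation by $T$ gives $\varepsilon=\pm1$.

The middle relation fixes the scaling of $M$ up to sign, and changing that sign changes $\varepsilon$ exactly when $n$ is odd. So the representation is *genuinely projective* if $n$ is even and $\varepsilon=-1$. Otherwise it rescales to a *strict* (ordinary) representation.

Up to phases, the orbit of a unit vector $v$ is the *dihedral configuration of sign $\varepsilon$*
$$\Phi=[V\ \ W],\qquad V=[v,Mv,\dots,M^{n-1}v],\qquad W=[Tv,MTv,\dots,M^{n-1}Tv].$$
It is *regular* if $V$ is invertible.

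**Matrices.** Define $Z$ by $Ze_j=e_{j+1}$ for $j<n-1$ and $Ze_{n-1}=\varepsilon e_0$. An *$\varepsilon$-circulant* is a matrix $U=\sum_{j<n}u_jZ^j$. Equivalently, $U_{jk}=f(j-k)$ for a function with $f(l+n)=\varepsilon f(l)$. These are the circulants for $\varepsilon=1$ and the negacirculants for $\varepsilon=-1$. They form a commutative algebra closed under transposition, and $U$ is determined by its first column $(u_j)$.

A $\pm1$ matrix $H$ of order $2n$ is *skew Hadamard* if $H+H^\top=2I$ and $HH^\top=2nI$. A real matrix has *type $\varepsilon$* if it has the form
$$H=\begin{bmatrix}P&Q\\-Q^\top&P^\top\end{bmatrix}\qquad\text{with $P,Q$ $\varepsilon$-circulant.}$$
Let $\Delta=\operatorname{diag}(I_n,\mathrm iI_n)$. For any real $H$ of order $2n$, put $\Gamma(H)=I+\frac{\mathrm i}{\sqrt m}\Delta(H-I)\Delta^*$. For $H$ of type $\varepsilon$ this reads
$$\Gamma(H)=I+\frac1{\sqrt m}\begin{bmatrix}\mathrm i(P-I)&Q\\Q^\top&\mathrm i(P^\top-I)\end{bmatrix}.\tag{2}$$

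**Theorem 1.** *For a dihedral configuration $\Phi$ of sign $\varepsilon$, the following are equivalent.*

- **(a)** *$\Phi$ is a regular ETF.*
- **(b)** *$\Phi^*\Phi=\Gamma(H)$ for a skew Hadamard matrix $H$ of type $\varepsilon$.*
- **(c)** *$\Phi$ is switching equivalent to a configuration with Gram matrix $\Gamma(H')$ for some skew Hadamard matrix $H'$.*

*Moreover:*

- **(d)** *Every skew Hadamard matrix of type $\varepsilon$ occurs in* (b) *for some $\Phi$.*
- **(e)** *If such a matrix exists and $n\ge2$, then $n$ is even and $\varepsilon=-1$.*

The main theorem of Ben-Av, Chen, Goldberger and Okoudjou [1, Theorem 4.22] is the equivalence of (a) with the version of (c) in which $H'$ has type $\varepsilon$. That condition follows from (b) and implies (c), so Theorem 1 contains it. Parts (d) and (e) add their Theorem 4.25 and Corollary 4.26: for $n\geq2$, regular dihedral ETFs are genuinely projective and correspond to skew Hadamard matrices of type $-1$.

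**Previous work.** The passage from skew Hadamard matrices to ETFs is due to Delsarte, Goethals and Seidel [3]. ETFs made of two circulant blocks were studied by Iverson, Jasper and Mixon [5], and recent constructions of redundancy two are in [4].

The only earlier proof of the dihedral characterization that I know is the one in [1]. It computes the Artin–Wedderburn decompositions of two matrix algebras, classifies their self-adjoint idempotents of rank $n$, and reads off regularity and real parts from that classification. Its converse also uses the description of the quadratic subfields of a cyclotomic field.

**What is new.** The proof in Section 2 needs none of these tools, and it uses no Fourier transform or roots of unity. Step 2 replaces the classification of idempotents by one cancellation. Step 4 replaces the algebraic number theory by the fact that $x^n\pm1$ is squarefree modulo any prime not dividing $n$. Allowing an arbitrary $H'$ in (c) is also new.

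The authors of [1] knew no non-regular dihedral ETF, and proved that there are finitely many for each $n$ up to equivalence. Section 3, which is not needed for Theorem 1, shows that there are none.

**Theorem 2.** *Every dihedral ETF of $2n$ vectors in $\mathbb C^n$ is regular.*

## 2. Proof of Theorem 1

### Step 1. The Gram matrix

Let $G=\Phi^*\Phi$. It has trace $2n$ and the same nonzero eigenvalues as $\Phi\Phi^*$. So $\Phi\Phi^*=2I$ if and only if $(G-I)^2=I$. For an ETF, the diagonal of this identity shows that the off-diagonal entries of $G$ have modulus $1/\sqrt m$.

If $G=\Gamma(H)$ with $H$ real, then $H-I$ is skew-symmetric because $G$ is Hermitian. The ETF conditions then say that $H$ has entries $\pm1$ and $(H-I)^2=-mI$, that is, $HH^\top=2nI$. This gives the classical fact from [3]:
$$\text{a configuration with Gram matrix $\Gamma(H)$ is an ETF}\iff H\text{ is skew Hadamard}.\tag{3}$$

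Put $A=V^*V$ and $B=V^*W$. Their entries are $\langle v,M^{k-j}v\rangle$ and $\langle v,M^{k-j}Tv\rangle$, so both are $\varepsilon$-circulant. Each $M^lT$ is a unitary involution, hence Hermitian, so $B$ is real. Finally, $\langle M^jTv,M^kTv\rangle=\langle v,M^{j-k}v\rangle$, so $W^*W=A^\top$. Thus
$$G=\begin{bmatrix}A&B\\B^\top&A^\top\end{bmatrix}.$$
This has the form (2), with $P,Q$ real, exactly when $A-I$ is purely imaginary. By (3),
$$\text{(b)}\iff\Phi\text{ is an ETF and $A-I$ is purely imaginary.}\tag{4}$$

### Step 2. (a) implies (b)

Multiplying $VV^*+WW^*=2I$ by $V^*$ on the left and $V$ on the right gives
$$A^2+BB^\top=2A.$$
Since $V$ is invertible,
$$B^\top A^{-1}B=W^*V(V^*V)^{-1}V^*W=W^*W=A^\top.$$
The blocks commute, so $BB^\top=AA^\top$, and hence $A(A+A^\top)=2A$. Cancelling $A$ gives $A+\overline A=A+A^\top=2I$. Now apply (4).

### Step 3. Proof of (e)

Let $H$ be skew Hadamard of type $\varepsilon$, with $n\ge2$. For three distinct rows, $(r_1+r_2)\cdot(r_1+r_3)=2n$, and every term of this dot product is $0$ or $4$. So $n$ is even. Therefore $m\equiv3\pmod4$, and **$m$ is not a square**.

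The matrix $C=P-I$ is skew-symmetric, and the top left block of $HH^\top=2nI$ reads
$$QQ^\top-C^2=mI.\tag{5}$$
Suppose $\varepsilon=1$. All row and column sums of a circulant are equal. For $C$ this sum is $0$, by skew-symmetry, and for $Q$ it is an integer $q$. Applying (5) to the all-ones vector gives $q^2=m$, a contradiction.

### Step 4. (b) implies (a)

By (4), $\Phi$ is an ETF. Regularity is trivial for $n=1$, so let $n\ge2$. Since $Q=\sqrt m\,V^*W$, it suffices to show that $Q$ is invertible.

By Step 3, some prime $p$ has odd exponent in $m$. It does not divide $n$, because $m=2n-1$. For a nonzero integer $\varepsilon$-circulant $U$, let $p^{\nu(U)}$ be the largest power of $p$ dividing all its entries. We claim that
$$U^2\neq0\quad\text{and}\quad\nu(U^2)=2\nu(U).\tag{6}$$
Indeed, the $\varepsilon$-circulants modulo $p$ form the ring $\mathbb F_p[x]/(x^n-\varepsilon)$. The polynomial $x^n-\varepsilon$ is coprime to its derivative $nx^{n-1}$, so it is squarefree. Hence nonzero elements of this ring have nonzero squares. Applying this to $U/p^{\nu(U)}$ proves (6).

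Suppose $Q$ is singular. Then $Qu=0$ for a nonzero integer vector $u$. Let $U$ be the $\varepsilon$-circulant with first column $u$. The $\varepsilon$-circulant $QU$ has first column $0$, so $QU=0$. Multiplying (5) by $U^2$ gives
$$(CU)^2=-m\,U^2.$$
By (6), both sides are nonzero, and $\nu$ is even on the left and odd on the right. This is a contradiction.

### Step 5. (b) is equivalent to (c)

Clearly (b) implies (c). Assume (c). Then $\Phi$ is an ETF by (3).

Consider the triple products $G_{ab}G_{bc}G_{ca}$ with $a,b,c$ distinct. Switching only permutes them. For $\Gamma(H')$ they are real multiples of $\mathrm i^3$, since the phases from $\Delta$ cancel. Taking two columns of $V$ and the first column of $W$, we find that $A_{jk}B_{k0}B_{j0}$ is purely imaginary for $j\ne k$. The entries of $B$ are real and nonzero, so $A_{jk}$ is purely imaginary. Now apply (4).

### Step 6. Proof of (d)

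Let $H$ be skew Hadamard of type $\varepsilon$, and put $G=\Gamma(H)$. Then $G$ is Hermitian, $G^2=2G$ and $\operatorname{tr}G=2n$. So the range of $G$ has dimension $n$.

Let $R$ be the signed permutation matrix with $RZ^je_0=Z^{-j}e_0$ for all $j$. Then $R^2=I$ and $RZR=Z^{-1}=Z^\top$, so $RUR=U^\top$ for every $\varepsilon$-circulant $U$. Hence the unitaries
$$M=\begin{bmatrix}Z&0\\0&Z\end{bmatrix},\qquad T=\begin{bmatrix}0&R\\R&0\end{bmatrix}$$
satisfy (1) and commute with $G$. Restrict them to the range of $G$ and take $v=Ge_0/\sqrt2$. Since $M^je_0=e_j$ and $M^jTe_0=e_{n+j}$ for $0\le j<n$, the orbit of $v$ consists of the columns of $G/\sqrt2$. Its Gram matrix is $G^2/2=G$.

This completes the proof of Theorem 1. ∎

## 3. Regularity is automatic: proof of Theorem 2

Let $\Phi$ be a dihedral ETF. We may assume $n\ge2$.

**Reduction to $\varepsilon=-1$.** Suppose $n$ is even and $\varepsilon=1$. Then $S=M^{n/2}$ satisfies $S^2=I$ and commutes with $M$ and $T$. So
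$$\operatorname{tr}S=\tfrac12\operatorname{tr}(\Phi^*S\Phi)=n\langle v,Sv\rangle$$
is an integer of modulus $n/\sqrt m$. This is impossible, since $m>1$ is coprime to $n$. For odd $n$ we may replace $M$ by $-M$. So we assume $\varepsilon=-1$ from now on.

**Setup.** With $A,B$ as in Step 1, put
$$Q=\sqrt m\,B,\qquad K=\sqrt m\,(A-I)=X+\mathrm iY,$$
where $X,Y$ are real. We must show that $Q$ is invertible.

All these matrices are negacirculant, and $Q$ has entries $\pm1$. Write $k_j,x_j,y_j$ for the coefficients of $Z^j$ in $K,X,Y$. They vanish for $j=0$. For $0<j<n$ we have $|k_j|=1$, so
$$x_j^2+y_j^2=1,\qquad k_j+k_j^{-1}=2x_j.\tag{7}$$
The top blocks of $(G-I)^2=I$ give the first two identities below, using $K+K^\top=2X$. The third is the imaginary part of the first.
$$K^2+QQ^\top=mI,\qquad XQ=0,\qquad XY=0.\tag{8}$$

Below, $\zeta$ runs over the roots of $\zeta^n=-1$. A negacirculant $U$ has eigenvalues $U(\zeta)=\sum_j u_j\zeta^j$, and $u_j=\frac1n\sum_\zeta U(\zeta)\zeta^{-j}$. By (8), each $K(\zeta)$ is an algebraic integer and $X(\zeta)\in\{0,\pm\sqrt m\}$. In particular, all our matrices have algebraic entries.

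For each prime $p$, fix an extension $|\cdot|_p$ of the $p$-adic absolute value to the algebraic numbers. The norm $\|U\|_p=\max_j|u_j|_p$ is ultrametric and submultiplicative. The two formulas above give
$$\|U\|_p=\max_\zeta|U(\zeta)|_p\qquad\text{if }p\nmid n.\tag{9}$$

Let $\Omega=\{\zeta:Q(\zeta)=0\}$. Let $N$ be the negacirculant with eigenvalue $1$ on $\Omega$ and $0$ elsewhere. Its coefficients $N_j=\frac1n\sum_{\zeta\in\Omega}\zeta^{-j}$ are rational, because $\Omega$ is Galois stable. We have $N^2=N$, $QN=0$ and $XN=X$.

**Claim 1.** *If $n$ is even, then $KN=X$.*

We must show that $YN=0$. Since $m\equiv3\pmod 4$, some prime $p$ has odd exponent in $m$, and $p\nmid2n$. By (7) and (9), for $0<j<n$,
$$|y_j-1|_p\,|y_j+1|_p=|x_j|_p^2\le|m|_p.$$
One of the two factors is at least $1$, because $|2|_p=1$. So the other is at most $|m|_p$. Hence there is an integer negacirculant $Y_0$ with $\|Y-Y_0\|_p\le|m|_p$.

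Suppose $YN\ne0$. By (8), its nonzero eigenvalues are $\pm\sqrt{-m}$. So (9) gives
$$\|YN\|_p=|m|_p^{1/2}>|m|_p\ge\|(Y-Y_0)N\|_p.$$
Therefore $\|Y_0N\|_p=|m|_p^{1/2}$. This is not an integral power of $p$, although $Y_0N$ is rational. The contradiction proves the claim.

**Claim 2.** *$\|K\|_2$, $\|X\|_2$ and $\|N\|_2$ are at most $1$.*

For odd $n$ this follows from (9). So let $n=2^ab$ with $a\ge1$ and $b$ odd.

Every integer $1+2bt$ is coprime to $2n$, so $\Omega$ is stable under $\zeta\mapsto\zeta\cdot(\zeta^{2b})^t$. Also $\zeta^{2b}$ has order $2^a$. Thus $\Omega$ is a union of cosets of the group of $2^a$-th roots of unity. The coset of $\zeta$ contributes $0$ or $\zeta^{-j}/b$ to $N_j$. Hence $\|N\|_2\le1$, and Claim 1 gives $\|X\|_2\le\|K\|_2$.

If $\|K\|_2=|k_j|_2>1$, then (7) gives $|2x_j|_2=|k_j|_2$. This means $|x_j|_2=2\|K\|_2$, a contradiction. The claim follows.

We may now reduce these matrices modulo the maximal ideal $\{|z|_2<1\}$ of the ring $\{|z|_2\le1\}$. Write $\equiv$ for equality in the residue field, which has characteristic $2$. Let $J$ be the all-ones matrix and put $L=Z+\dots+Z^{n-1}$. Then $L^\top=-L$. By (7), $k_j^2+1=2x_jk_j$, so $k_j\equiv1$ for $0<j<n$. Thus
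$$K\equiv L\equiv J-I\equiv Q-I.\tag{10}$$

**Claim 3.** *$\sum_jx_jZ^{2j}\equiv nL$.*

We compute $\frac12(K^2+L^2)$ in two ways. Expanding the squares gives
$$\tfrac12(K^2+L^2)=\sum_{0<j<n}x_jk_jZ^{2j}+\sum_{0<j<l<n}(k_jk_l+1)Z^{j+l}\equiv\sum_jx_jZ^{2j}.$$
Next write $Q=I+L+2F$, where $F$ is an integer negacirculant. By (8),
$$\tfrac12(K^2+L^2)=(n-1)I+L^2-F(I-L)-F^\top(I+L)-2FF^\top.$$
Here $I\pm L\equiv J$. Also $FJ\equiv F^\top J$, since $F$ is circulant modulo $2$. So the right side is congruent to $(n-1)I+(J-I)^2\equiv nL$, as claimed.

**Conclusion for odd $n$.** The map $j\mapsto2j$ permutes the nonzero residues modulo $n$, so Claim 3 gives $X\equiv J-I$. The leading minor of $J-I$ of order $n-1$ is $\pm(n-2)$, which is odd. Hence $\operatorname{rank}X\ge n-1$, and $XQ=0$ forces $\operatorname{rank}Q\le1$. Then $\operatorname{tr}QQ^\top=n^2$ is an eigenvalue of $QQ^\top=mI-K^2$. This is impossible, since $K$ is Hermitian and $n^2>m$.

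**Conclusion for even $n$.** By Claim 1 and (10), $X=KN\equiv(Q-I)N\equiv N$. The $N_j$ are rational, so $N_j^2\equiv N_j\equiv x_j$. Claim 3 now gives
$$N=N^2\equiv\sum_jN_j^2Z^{2j}\equiv\sum_jx_jZ^{2j}\equiv0.$$
Thus $\|N\|_2<1$. Since $\|N\|_2=\|N^2\|_2\le\|N\|_2^2$, we get $N=0$. So $Q=\sqrt m\,V^*W$ is invertible, and $\Phi$ is regular. ∎

Theorems 1 and 2 together give the characterization with no regularity hypothesis.

**Corollary.** *Let $n\ge2$. Up to switching equivalence, the dihedral ETFs of $2n$ vectors in $\mathbb C^n$ are exactly the configurations with Gram matrix $\Gamma(H)$, where $H$ is skew Hadamard of type $-1$. None is strict, and none exists for odd $n$.*

## Credits

The characterization of regular dihedral ETFs, the block form of $G$ in Step 1, and the row-sum argument in Step 3 are from [1]. So is the idea of deducing regularity from the fact that $2n-1$ is not a square. The three-row argument in Step 3 is classical. The Schur complement identity in Step 2 is standard, and is used to construct ETFs in [5, §3]. Triple products are standard switching invariants; see [2]. The use of divisibility of character sums in Section 3 follows the tradition of [6].

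## References

1. R. Ben-Av, X. Chen, A. Goldberger and K. A. Okoudjou, *Abelian and Dihedral equiangular tight frames of redundancy 2*, arXiv:2509.01753.
2. T.-Y. Chien and S. Waldron, *A characterization of projective unitary equivalence of finite frames and applications*, SIAM J. Discrete Math. 30 (2016), 976–994.
3. P. Delsarte, J.-M. Goethals and J. J. Seidel, *Bounds for systems of lines, and Jacobi polynomials*, Philips Res. Rep. 30 (1975), 91–105.
4. A. Glazyrin, *New constructions of optimal arrangements of $2d$ lines in $\mathbb C^d$*, arXiv:2608.16116.
5. J. W. Iverson, J. Jasper and D. G. Mixon, *More on the optimal arrangement of $2d$ lines in $\mathbb C^d$*, arXiv:2410.17379.
6. R. J. Turyn, *Character sums and difference sets*, Pacific J. Math. 15 (1965), 319–346.
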